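\documentclass[prl,aps,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{Scaling in directory trees grown by an arbitrary rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study trees in which a directory attracts new subdirectories with a weight
that is an arbitrary function of everything stored below it. No monotonicity,
growth or moment condition is imposed. We prove that the height of a tree of
$N$ nodes, divided by $\ln N$, converges almost surely to a finite constant,
for which we give a formula. Either this constant is positive and the sizes of
the {\em communities} have the exponent $\tau=2$, or it vanishes and the
fraction of leaves tends to one in logarithmic average. The {\em allometric
scaling} never exceeds $C\sim A\ln A$, but it can fall below this law while
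$\tau=2$ persists. In particular, every preferential attachment tree, however
irregular or explosive its attachment function, has at most logarithmic height.
\end{abstract}
\maketitle

Hierarchies that grow one element at a time, such as file systems and
taxonomies, often obey the same scaling laws although they are built in very
different ways. Before such a law is taken as evidence for a mechanism, one
should know which other mechanisms produce it, and which laws cannot be
produced at all.

Directory trees are a good setting for this question. Klemm, Egu\'{\i}luz and
San Miguel \cite{Klemm05} measured the size $A$ of the community below each
directory and the sum $C$ of the sizes of the communities contained in it. They
found a size distribution $A^{-\tau}$ with $\tau\approx2$ and the allometric
law $C\sim A\ln A$. They obtained both from rate equations for a model in which
attachment is linear in the degree. For nonlinear functions of the degree,
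branching processes give rigorous results on the communities
\cite{Aldous91,Rudas07,Holmgren17} and on the height
\cite{Kingman75,Biggins95,Holmgren17,Monch26}, provided that the tree grows at
a finite exponential rate in a suitable time variable. A user, however, may
react to the whole content of a directory, and may react strongly enough to
violate this proviso.

One might expect that such freedom allows the exponents to be tuned at will, or
else that the two laws always appear together. Neither is the case. We treat
all rules that depend on the content of a directory, and we show that a single
number decides whether $\tau=2$ holds or the tree degenerates. The same number
decides whether the height is of logarithmic or of smaller order. The
allometric law is an upper limit, which not every rule with $\tau=2$ attains.

{\em Modeling.}-- The tree $T_1$ is a single root. To obtain $T_{N+1}$ from
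$T_N$, a new node is attached to node $i$ with probability
\begin{equation}\label{eq:rule}
\Pi_i=\frac{w(S_i)}{W_N},\qquad W_N=\sum_{j\in T_N} w(S_j).
\end{equation}
The community $S_i$ consists of $i$ and all nodes below it, together with their
order of creation. The {\em rule} $w$ is any function with values in
$[0,\infty)$. We assume only that a leaf has weight $1$, which fixes the units,
and that the root of a two-node community has weight $\beta>0$, which makes the
tree branch. Thus $w$ may depend on the degree, on the size $A_i=|S_i|$, on the
number of leaves among the subdirectories \cite{Hartle25}, or on any other
feature of $S_i$.

We use the standard embedding in continuous time \cite{Pittel94,Rudas07}, in
which node $i$ creates children at rate $w(S_i)$. Let $t_N$ be the time at
which the size becomes $N$. If $t_N$ stays bounded, the process {\em explodes},
and we consider it only before the explosion. Let $s_1<s_2<\dots$ be the birth
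times of the children of the root, and let $\mu$ be their mean counting
measure. Define
\begin{equation}\label{eq:alpha}
\rho(\lambda)=\E\sum_j e^{-\lambda s_j},\quad
\alpha=\inf\{\lambda>0:\rho(\lambda)<1\},
\end{equation}
with $\alpha=\infty$ if the set is empty. The function $\rho$ is
right-continuous, log-convex, and strictly decreasing where finite. Since $s_1$
is exponential with mean one, $\rho(\lambda)\ge1/(1+\lambda)$. Also
$\rho(0)\ge1+\beta/(1+\beta)$, so $\alpha>0$.

{\em Scaling laws.}-- Let $X_N(a)$ be the number of communities of size at
least $a$ in $T_N$, and put $Q_N(a)=X_N(a)/N$. Let $d_i$ be the depth of node
$i$, let $H_N=\max_i d_i$ be the height, and put
$C_N=\sum_iA_i=\sum_i(d_i+1)$. The {\em logarithmic average} of a sequence
$f_N$ is the limit of $(\ln M)^{-1}\sum_{N\le M}f_N/N$. Lower and upper
logarithmic densities of a set are the corresponding lower and upper limits for
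its indicator. For $\alpha<\infty$ define
\begin{equation}\label{eq:constants}
\eta=\inf_{\lambda>\alpha}\frac{\lambda/\alpha}{\ln[1/\rho(\lambda)]},\qquad
\kappa=\inf_{\lambda>\alpha}\frac{\lambda/\alpha-1}{\ln[1/\rho(\lambda)]},
\end{equation}
and for $\alpha=\infty$ put $\eta=\kappa=0$. For every rule, the following
statements hold with probability one.

(i) {\em Community sizes.} If $\alpha<\infty$, then
\begin{equation}\label{eq:uniform}
X_N(a)=N^{1+o(1)}/a\quad\text{uniformly in }1\le a\le N .
\end{equation}
Moreover, for each $\delta\in(0,1)$ there is a nonrandom $a_0$ such that, for
every fixed $a\ge a_0$,
\begin{equation}\label{eq:fixed}
a^{-1-\delta}\le Q_N(a)\le a^{-1+\delta}.
\end{equation}
The upper bound holds for all large $N$, and the lower bound for a set of $N$
of lower logarithmic density at least $1-\delta$. This is the law $\tau=2$ in
cumulative form. If $\alpha=\infty$, then the fraction $Q_N(2)$ of nodes that
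are not leaves has logarithmic average zero.

(ii) {\em Allometric scaling.} We have
\begin{equation}\label{eq:allometry}
\limsup_{N\to\infty}\frac{C_N}{N\ln N}\le\kappa .
\end{equation}
The ratio converges to $\kappa$ if $\kappa=0$, or if $\alpha<\infty$ and
$\rho(\lambda)<\infty$ for some $\lambda<\alpha$.

(iii) {\em Height.} Without any further condition,
\begin{equation}\label{eq:height}
\lim_{N\to\infty}\frac{H_N}{\ln N}=\eta .
\end{equation}

For finite $\alpha$, the bound $\rho\ge1/(1+\lambda)$ gives
$1/\ln(1+\alpha)\le\eta<\infty$. By log-convexity,
$\kappa=1/[\alpha|\rho'(\alpha+)|]$ if $\rho(\alpha)=1$, whereas $\kappa=0$ if
$\rho(\alpha)<1$. We now prove (i)--(iii).

{\em Growth in time.}-- Give every potential node its own unit Poisson clock,
which runs at speed $w(S_i)$ once the node is born. The clocks of a node and of
its potential descendants generate a {\em copy} of the whole process. This copy
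is the community of the node, as a function of its age. It is independent of
the other clocks, and these determine the past up to the birth of the node and
the copies of all nodes that are neither its ancestors nor its descendants.
Likewise, the leaves present at a stopping time start independent copies. The
birth times of a node may depend on the copies of its earlier children, so this
is not an ordinary branching process.

Write $Z(t)$, $L(t)$ and $Z_k(t)$ for the numbers of nodes, of leaves and of
nodes at depth $k$ at time $t$, and $H(t)$ for the height. Each copy is
independent of the birth time of its root. Induction on $k$ therefore gives,
for $\lambda\ge0$,
\begin{equation}\label{eq:first}
\E Z_k(t)\le\mu^{*k}[0,t]\le e^{\lambda t}\rho(\lambda)^k .
\end{equation}
The first relation is an equality if there is no explosion. Suppose that
$\alpha<\infty$. Then $\E Z(t)\le e^{\lambda t}/[1-\rho(\lambda)]$ for
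$\lambda>\alpha$, so there is no explosion. Markov's inequality and the
Borel--Cantelli lemma, applied at integer times, give
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\frac{\ln Z(t)}{t}\le\alpha,\qquad
\limsup_{t\to\infty}\frac{H(t)}{t}\le\alpha\eta .
\end{equation}
For the second bound, take $g>\alpha\eta$, choose $\lambda>\alpha$ with
$\lambda+g\ln\rho(\lambda)<0$, and use $k=\lceil gt\rceil$ in
Eq.~(\ref{eq:first}).

Now let the rule be arbitrary. The number $L_N$ of leaves of $T_N$ never
decreases, and it tends to infinity. Indeed, if it stayed at a value $\ell$,
all further nodes would attach to leaves. But each such step creates a node of
weight $\beta$, so the next step goes to a leaf with probability at most
$\ell/(\ell+\beta)$. Since the leaves start independent copies, explosion has
probability zero or one.

Assume that there is no explosion, and let $0<\lambda<\lambda'<\alpha$. A node
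is still a leaf at age $r$ with probability $e^{-r}$, so
\[
\int_0^\infty e^{-\lambda't}\,\E L(t)\,\d t
=\frac1{1+\lambda'}\sum_{k\ge0}\rho(\lambda')^k=\infty .
\]
Hence $\E\min\{L(s),\ell\}>e^{\lambda s}$ for some $s>0$ and some finite
$\ell$. Given the past, $L((j+1)s)$ dominates a sum of $L(js)$ independent
copies of $\min\{L(s),\ell\}$. In particular, $L$ increases in each interval of
length $s$ with conditional probability bounded below, so $L(js)$ grows at
least linearly in $j$. By Hoeffding's inequality, the conditional probability
of $L((j+1)s)<e^{\lambda s}L(js)$ is exponentially small in $L(js)$. By the
conditional Borel--Cantelli lemma, this event occurs only finitely often. Thus
\begin{equation}\label{eq:leaves}
L(t-r)\le e^{2\lambda s}e^{-\lambda r}L(t)
\end{equation}
for all $r\ge0$ such that $t-r$ exceeds a finite random time. Together with
Eq.~(\ref{eq:upper}), this shows that $t^{-1}\ln L(t)$ and $t^{-1}\ln Z(t)$
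tend to $\alpha$. Therefore
\begin{equation}\label{eq:time}
t_N/\ln N\to1/\alpha .
\end{equation}
In the explosive case $\alpha=\infty$ and $t_N$ is bounded, so
Eq.~(\ref{eq:time}) holds for every rule.

{\em Community sizes.}-- Let $I_N=N-L_N$. Given the past, both $I_{N+1}-I_N$
and $L_N(t_{N+1}-t_N)$ have mean $L_N/W_N\le1$ and bounded second moment. Hence
the martingale
\begin{equation}\label{eq:martingale}
\sum_{N<M}\frac{I_{N+1}-I_N-L_N(t_{N+1}-t_N)}{N}
\end{equation}
is bounded in mean square and converges. It follows that
\[
\sum_{N\le M}\frac{I_N}{N^2}\le\sum_{N<M}\frac{I_{N+1}-I_N}{N}\le t_M+O(1).
\]
For $\alpha=\infty$ the right side is $o(\ln M)$, which proves (i) in this
case.

Let $\alpha<\infty$. Kronecker's lemma applied to Eq.~(\ref{eq:martingale})
gives $I_N=\int_0^{t_N}L(t)\,\d t+o(N)$. By Eq.~(\ref{eq:leaves}), $Z(t)$ is
then eventually at most a nonrandom multiple of $L(t)$. Consequently, for each
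$\lambda\in(0,\alpha)$ there is a nonrandom $c_\lambda$ such that, for all
large $t$,
\begin{equation}\label{eq:ratio}
Z(t-r)\le c_\lambda e^{-\lambda r}Z(t),\qquad 0\le r\le t .
\end{equation}
For bounded $t-r$ we have used $e^{-\lambda t}Z(t)\to\infty$.

Fix $a\ge2$ and number the nodes in order of birth. Let $\xi_i(r)$ indicate
that the copy of node $i$ reaches size $a$ by age $r$. Its mean is
$p(r)=\Prob(t_a\le r)$. For $i<j$, condition on the past at the birth of $j$.
Then $\xi_j(r)$ still has mean $p(r)$. The variable $\xi_i(r)$ is either known
or independent of $\xi_j(r)$, unless $i$ is an ancestor of $j$ whose community
has fewer than $a$ nodes. There are fewer than $a$ such ancestors, so the sum
of the first $m$ indicators has variance at most $2am$. Chebyshev's inequality
along the squares gives
\begin{equation}\label{eq:lln}
m^{-1}\sum_{i\le m}\xi_i(r)\to p(r).
\end{equation}

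A node whose age at time $t$ lies in $[j,j+1)$ is among the first $Z(t-j)$
nodes. If its community has size at least $a$, then its indicator for $r=j+1$
equals one. Apply Eqs.~(\ref{eq:ratio}) and (\ref{eq:lln}) for $j<J$, bound the
number of older nodes by $Z(t-J)$, and let $J\to\infty$. We obtain
\[
\limsup_{N\to\infty}Q_N(a)\le c_\lambda\sum_{j\ge0}e^{-\lambda j}p(j+1).
\]
Choose $\lambda<\alpha<\lambda'$ with $(1-\delta/2)\lambda'<\lambda$. By
Markov's inequality and $p\le1$,
\[
p(r)\le\left(\frac{e^{\lambda'r}}{a[1-\rho(\lambda')]}\right)^{1-\delta/2}.
\]
The sum is therefore $O(a^{-1+\delta/2})$, which proves the upper bound in
Eq.~(\ref{eq:fixed}).

For the lower bound put $B=a^{1+\delta/2}$, $m=\lceil N/B\rceil$,
$D_N=t_N-t_m$ and $r=(1+\delta/4)\alpha^{-1}\ln a$. For large $a$,
Eq.~(\ref{eq:time}) gives $p(r)>1/2$. If $D_N\ge r$ and $N$ is large, then
$X_N(a)\ge m/2$ by Eq.~(\ref{eq:lln}), and so $Q_N(a)\ge a^{-1-\delta}$. It
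remains to show that $D_N<r$ is rare. The increment $t_{j+1}-t_j$ is part of
$D_N$ exactly when $j<N\le Bj$, and $\sum_{j<N\le Bj}1/N\to\ln B$. By
Eq.~(\ref{eq:time}), the logarithmic average of $D_N$ is therefore
$\bar D=\alpha^{-1}\ln B$. On the other hand, Eq.~(\ref{eq:ratio}) gives
$D_N\le D_*=\lambda^{-1}\ln(c_\lambda B)$ for large $N$. By Markov's inequality
for $D_*-D_N$, the set $\{N:D_N<r\}$ has upper logarithmic density at most
$(D_*-\bar D)/(D_*-r)$. This is less than $\delta$ if we take $\lambda$ close
to $\alpha$ and then $a$ large.

We turn to Eq.~(\ref{eq:uniform}). Its upper half follows from
$aX_N(a)\le C_N\le N(H_N+1)$ and Eqs.~(\ref{eq:upper}) and (\ref{eq:time}). For
the lower half take $x,\epsilon>0$ with $x+2\epsilon<1$. At time
$(1-x-2\epsilon)\alpha^{-1}\ln N$ there are $N^{1-x-2\epsilon+o(1)}$ leaves.
They independently reach size $N^x$ within a further time
$(x+\epsilon)\alpha^{-1}\ln N$, each with probability at least $1/2$ for large
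$N$. By Hoeffding's inequality and the Borel--Cantelli lemma, at least a third
of them do so for all large $N$. The total time is eventually less than $t_N$,
so $X_N(N^x)\ge N^{1-x-2\epsilon+o(1)}$. Since $X_N(a)$ is monotone in $a$ and
at least one, a fine finite grid of values of $x$ gives uniformity. This
completes the proof of (i).

{\em Allometric scaling.}-- Let $\alpha<\infty$ and $g>\alpha\kappa$. Choose
$\lambda>\alpha$ with $\lambda+g\ln\rho(\lambda)<\alpha$. By
Eq.~(\ref{eq:first}), the mean number of nodes of depth at least $gt$ at time
$t$ is $O(e^{[\lambda+g\ln\rho(\lambda)]t})$. Apply the Borel--Cantelli lemma
at integer times. It shows that, for some $\epsilon>0$, eventually at most
$N^{1-\epsilon}$ nodes of $T_N$ are deeper than $g(t_N+1)$. Their depth is
$O(\ln N)$, so they contribute $o(N)$ to $C_N$. Equation (\ref{eq:time}) now
gives Eq.~(\ref{eq:allometry}).

If $\rho$ is finite somewhere below $\alpha$, it is analytic at $\alpha$ and
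$\rho(\alpha)=1$. For $0<g<\alpha\kappa=1/|\rho'(\alpha)|$ there is then a
$\lambda<\alpha$ with $\lambda+g\ln\rho(\lambda)<\alpha$. Summing
Eq.~(\ref{eq:first}) over $k\le gt$ shows in the same way that only $o(N)$
nodes have depth below $g(t_N-1)$. This gives the matching lower bound. For
$\alpha=\infty$, statement (ii) follows from (iii) and $C_N\le N(H_N+1)$.

{\em Height at finite growth rate.}-- The upper bound is in
Eq.~(\ref{eq:upper}). For the lower bound we adapt the embedded branching
process of Refs.~\cite{Kingman75,Biggins95}. We build it from leaves, which
removes the dependence between relatives.

Let $0<g<\alpha\eta$. Then $\lambda+g\ln\rho(\lambda)>0$ for all $\lambda\ge0$.
This is clear for $\lambda<\alpha$. For $\lambda\ge\alpha$, the left side is at
least $\lambda[1-g/(\alpha\eta)]$ by Eq.~(\ref{eq:constants}) and
right-continuity. Let $\mu_R$ be the restriction of $\mu$ to $[0,R]$, with
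$R\ge1$. The Laplace transforms $\rho_R$ of these finite measures are
continuous, increase to $\rho$, and are at least $(1-e^{-1})/(1+\lambda)$. By
compactness, $\inf_{\lambda\ge0}[\lambda+g\ln\rho_R(\lambda)]>0$ for some $R$.
Chernoff's theorem \cite{Chernoff52} states that
\[
\lim_{k\to\infty}\frac1k\ln\mu_R^{*k}[0,k/g]
=\inf_{\lambda\ge0}\left[\frac\lambda g+\ln\rho_R(\lambda)\right].
\]
Hence $\E Z_k(k/g)>1$ for some $k$.

The communities rooted at depth $k$ are disjoint, and each contains a leaf. So
the mean number of leaves of depth at least $k$ at time $k/g$ exceeds one.
These leaves start independent copies. Iterating, we obtain a supercritical
Galton--Watson process whose $j$th generation has depth at least $jk$ at time
$jk/g$. It survives with positive probability. Each of the $L_N\to\infty$
leaves of $T_N$ starts an independent trial, so almost surely some trial
succeeds. Thus $\liminf H(t)/t\ge g$, and Eq.~(\ref{eq:time}) proves (iii) for
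$\alpha<\infty$.

{\em Height at infinite growth rate.}-- Now $\rho\ge1$ everywhere, and
Eq.~(\ref{eq:first}) gives no information. We must count deep nodes only while
the tree is still small. We show that, for every rule and every
$\theta\in(0,1)$, there is a $\lambda\ge1$ such that
\begin{equation}\label{eq:key}
\Prob(H_N>k,\ t_N\le t)\le e(1+\beta)N^3\theta^{k-2}e^{(\lambda+1)t}
\end{equation}
for all large $N$, all $k\ge2$ and all $t>0$. This suffices. Take
$t=\ln N/(\lambda+1)$ and $k=2+\lceil6\ln N/\ln(1/\theta)\rceil$, so that the
right side is $O(N^{-2})$. For $\alpha=\infty$ we have $t_N=o(\ln N)$, and
therefore $\limsup H_N/\ln N\le6/\ln(1/\theta)$. Letting $\theta\to0$ proves
(iii).

To prove Eq.~(\ref{eq:key}), set $w=0$ on all communities with at least $N$
nodes. This changes nothing up to time $t_N$. The truncated rule has
$\rho(\lambda)\le N/(1+\lambda)$, so it does not explode. Mark every node
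independently with probability $1/N$, as with the ghost field of percolation
theory \cite{Aizenman87}. Say that a copy is {\em hit} once it contains a
marked node other than its root. Let $v(t)$ be the probability of a hit by age
$t$.

Let $y(r)$ be the probability of a hit within time $r$ after the birth of the
first child. It is nondecreasing and at least $1/N$. Conditioning on $s_1$
gives
\begin{equation}\label{eq:convex}
V(t):=e^tv(t)=\int_0^te^ry(r)\,\d r .
\end{equation}
Thus $V$ is convex and strictly increasing, with $V(0)=0$ and $V(t)\ge t/N$.

Let $G_j$ indicate that $s_j\le t$ and that no earlier child of the root has
its copy hit by time $t$. Define the positive operator
\[
\K\phi(t)=\E\sum_jG_j\,\phi(t-s_j).
\]
The pair $(G_j,s_j)$ is independent of the marked copy of child $j$. So
$\K v(t)$ is the probability that the copy of some child is hit by time $t$,
decomposed according to the oldest such child. Let $Y_k(t)$ be the expectation
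of $Z_k(t)$ on the event that the tree is not hit by time $t$. On this event no
child's copy is hit. We conclude that
\begin{equation}\label{eq:recursion}
\K v\le v,\qquad Y_{k+1}\le\K Y_k .
\end{equation}

We claim that $\psi(t)=v(t)V(t)e^{\lambda t}$ satisfies $\K\psi\le\theta\psi$,
for a suitable $\lambda$ that does not depend on $N$. Write
\begin{equation}\label{eq:three}
\frac{\K\psi(t)}{\psi(t)}=\E\sum_jG_j\,\frac{v(t-s_j)}{v(t)}\,
\frac{V(t-s_j)}{V(t)}\,e^{-\lambda s_j}.
\end{equation}
Every factor is at most one. By Eq.~(\ref{eq:recursion}), the right side is at
most one even without the last two factors. Fix $\delta\in(0,1/2)$ and an
integer $n\ge3$, and let $N\ge n$. Let $W_*$ be the largest total weight of a
tree with fewer than $n$ nodes. It is finite and independent of $N$. Define
$x\in(0,t)$ by $V(t-x)=\delta V(t)$, and put $z=\min\{x,1/W_*\}$. We divide the
children into three groups.

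First, at most $n-1$ children are born by time $t_n$, and none before $s_1$.
They contribute at most $(n-1)/(1+\lambda)$ to Eq.~(\ref{eq:three}). We call
all other children {\em late}.

Second, consider the late children with $s_j>(1-\delta)z$. If $z=x$, convexity
gives
\[
V(t-s_j)\le(1-\delta)V(t-x)+\delta V(t)\le2\delta V(t).
\]
Otherwise $e^{-\lambda s_j}\le e^{-\lambda/(2W_*)}$. This group contributes at
most $2\delta+e^{-\lambda/(2W_*)}$.

Third, consider the late children with $s_j\le(1-\delta)z$. Let $G_j'$ indicate
that no earlier late child has its copy hit by its own age $t-z$. Put
\[
\Phi(r)=\E\sum_{j\ {\rm late}}G_j'\,{\bf 1}\{s_j\le r\}.
\]
If $s_j\le z$, all earlier children have age at least $t-z$ at time $t$, so
$G_j\le G'_j$. The third group therefore contributes at most
$\Phi((1-\delta)z)$. If a late child born by time $z$ has its copy hit by age
$t-z$, then the tree is hit by time $t$. Decomposing according to the oldest
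such child gives $v(t-z)\Phi(z)\le v(t)$. Since
$v(t-z)\ge v(t-x)\ge\delta v(t)$, we obtain $\Phi(z)\le1/\delta$.

Now condition on $T_n$. The time $t_n$ is then a sum of $n-1$ independent
exponential variables with rates at most $W_*$. By the Markov property, it is
independent of the $G'_j$ and of the delays $R_j=s_j-t_n$ of the late children.
Its conditional distribution function satisfies
\[
e^{-W_*r}c\,r^{n-1}\le F(r)\le c\,r^{n-1},\qquad r\ge0,
\]
where $c=W_1\cdots W_{n-1}/(n-1)!$. For $R\ge0$ we have
$(1-\delta)z-R\le(1-\delta)(z-R)$. Since $W_*z\le1$, it follows that
\[
F((1-\delta)z-R)\le e(1-\delta)^{n-1}F(z-R).
\]
Put $R=R_j$, multiply by $G_j'$, sum over the late children and take
expectations. This gives $\Phi((1-\delta)z)\le e(1-\delta)^{n-1}\Phi(z)$.

Adding the three contributions, we find for all $t>0$
\[
\frac{\K\psi}{\psi}\le\frac{n-1}{1+\lambda}+2\delta+e^{-\lambda/(2W_*)}
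+\frac{e(1-\delta)^{n-1}}{\delta}.
\]
Choosing first $\delta$ small, then $n$ large, and then $\lambda\ge1$ large
makes this less than $\theta$. The claim is proved.

A tree with $m$ nodes besides the root is not hit with probability $(1-1/N)^m$,
and $m(1-1/N)^m\le N$. Since $\psi(t)\ge t^2/N^2$,
\[
Y_2(t)\le N\,\Prob(t_3\le t)\le N(1+\beta)t^2\le(1+\beta)N^3\psi(t).
\]
Equation (\ref{eq:recursion}) and the claim now give
\[
Y_k(t)\le(1+\beta)N^3\theta^{k-2}e^{(\lambda+1)t}.
\]
Finally, if $H_N>k$ and $t_N\le t$, then by time $t$ some leaf at depth $k$ has
received a child while the tree had fewer than $N$ nodes. Each leaf does so at
rate one, and a tree with fewer than $N$ nodes is not hit with probability at
least $1/e$. The mean number of such events is therefore at most
$e\int_0^tY_k(r)\,\d r$. This proves Eq.~(\ref{eq:key}) and completes the
proofs of (i)--(iii).

{\em Examples.}-- The model of Ref.~\cite{Klemm05} gives weight $1+kq/(1-q)$ to
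a node with $k$ children, where $0\le q<1$. Here
$\rho(\lambda)=[\lambda-q/(1-q)]^{-1}$ for $\lambda>q/(1-q)$, so
$\alpha=1/(1-q)$ and $\kappa=1-q$. We recover $\tau=2$ and the slope $1-q$
found there.

Next let the weight be linear in the community size, $w=1+b(A-1)$ with $b>0$.
The mean birth rate of the root is $1+b[\E Z(t)-1]$. Taking Laplace transforms
gives, for $\lambda>\alpha$,
\[
\lambda=\Lambda(\rho(\lambda)),\qquad\Lambda(x)=\frac1x+\frac b{1-x}.
\]
The minimum of $\Lambda$ on $(0,1)$ is $\Lambda_*=(1+\sqrt b)^2$, attained at
$x_*=1/(1+\sqrt b)$. Hence $\alpha\ge\Lambda_*$. For the converse, truncate the
rule at size $M$ as above. The resulting transform $\rho^{(M)}$ is continuous
and satisfies $\lambda\le\Lambda(\rho^{(M)}(\lambda))$ wherever it is below
one. It thus takes the value $x_*$ at some $\lambda\le\Lambda_*$. Letting
$M\to\infty$ gives $\rho(\Lambda_*)\le x_*$. Therefore
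\[
\alpha=(1+\sqrt b)^2,\qquad\rho(\alpha)<1 .
\]
For every $b>0$, however small, we have $\tau=2$ and a logarithmic height, but
$C_N=o(N\ln N)$. For attachment proportional to size, $b=1$, the height
constant is $\eta=\min_{0<x<1/2}[4x(1-x)\ln(1/x)]^{-1}\approx0.96$.

If the weight is a positive function $f(k)$ of the number of children and there
is no explosion, then
$\rho(\lambda)=\sum_{k\ge1}\prod_{j<k}f(j)/[f(j)+\lambda]$. When
$f(k)/k\to\infty$, the terms are $k^{-o(1)}$ and the series diverges. So every
superlinear rule, explosive or not, has $\alpha=\infty$ and $H_N=o(\ln N)$.

Two constructions show that the form of (i) and (iii) is forced. Put $w=K_j$ on
communities with $n_j\le A<m_j$, for disjoint windows chosen successively with
$j\ge2$ and $n_2\ge3$, and put $w=1$ otherwise. The evolution up to size $n_j$
depends only on the earlier windows. With finitely many windows, $w$ is bounded
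and $\alpha$ is finite. We always take $K_j$ so large that the root receives
all nodes added in window $j$ with probability at least $1-2^{-j}$.

First let $m_j=jn_j$. Then $\rho(2)\le1/2+\sum_jm_j\E e^{-2t_{n_j}}$. If the
earlier windows leave $\rho(2)<1$, the series
$\sum_n\E e^{-2t_n}=1/[1-\rho(2)]$ converges and has decreasing terms. So
$n\E e^{-2t_n}\to0$, and we can choose $n_j$ to make the $j$th term smaller
than $2^{-j-1}$. The resulting rule has $\alpha\le2$, yet $Q_{m_j}(2)\le1/j$
for all large $j$. The lower bound in Eq.~(\ref{eq:fixed}) thus cannot hold for
all large $N$.

Second, let $\epsilon_N\to0$ be given. Since bounded rules have $\eta>0$, we
can choose $n_j$ so that $H_{n_j}\ge\epsilon_{n_j}\ln n_j$ with probability at
least $1-2^{-j}$. Then take $m_j$ and $K_j$ so large that window $j$ alone
contributes more than one to $\rho(j)$. Now $\alpha=\infty$, but
$H_N\ge\epsilon_N\ln N$ infinitely often. The bound $o(\ln N)$ thus cannot be
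improved.

{\em Discussion.}-- Every rule of the form (\ref{eq:rule}) belongs to one of
three classes. If $\alpha<\infty$ and $\kappa>0$, then $\tau=2$, the height is
logarithmic, and $\kappa$ bounds the allometric slope. If $\alpha<\infty$ and
$\kappa=0$, the first two properties persist, but the mean depth is $o(\ln N)$.
If $\alpha=\infty$, leaves dominate and the height itself is $o(\ln N)$. We
have not determined whether $C_N/(N\ln N)$ converges in the borderline case
where $\kappa>0$ and $\rho$ is infinite everywhere below $\alpha$. There we
have only the upper bound (\ref{eq:allometry}).

The link between exponential growth and $\tau=2$ was pointed out for
supercritical trees by De Los Rios \cite{Rios01}; see also
Ref.~\cite{Caldarelli04}. For degree-dependent rules that satisfy Malthusian
conditions, the full limit law of the communities is known
\cite{Rudas07,Holmgren17}, and it is more precise than (i). For
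degree-dependent rules with finite $\alpha$, the formula for $\eta$ goes back
to Kingman, Biggins and Pittel \cite{Kingman75,Biggins95,Pittel94}. The
dependence of the depth and height constants on the rule has recently been
studied by M\"onch \cite{Monch26} under regularity assumptions. Our results
remove these assumptions and allow the weight to depend on the whole community.

For $\alpha=\infty$, statement (iii) appears to be new even for
degree-dependent rules. The weights $(k+1)^p$ with $p>1$ give trees of bounded
height \cite{Oliveira05}. Other explosive rules produce an infinite path
\cite{Iyer23,Galganov26}, and (iii) shows that in the examples of
Ref.~\cite{Galganov26} this path grows sublogarithmically. Our classes resemble
the three phases proposed by Iyer for degree distributions in trees with
fitness \cite{IyerDeg}. A logarithmic height together with a concentration of
nodes near the root has also been found in networks grown by local exploration
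\cite{Banerjee22}.

These results bear on the interpretation of data. The exponent $\tau=2$ does
not single out an attachment mechanism, whereas a positive allometric slope
such as the one measured in Ref.~\cite{Klemm05} is a real restriction.
Conversely, no rule of the form (\ref{eq:rule}) can asymptotically produce an
exponent $\tau<2$, or a power law for $C/A$ such as the one reported for
phylogenies \cite{Herrada08}. Scaling of that kind requires a further
ingredient, for example a dependence on the depth \cite{Leckey20,Lichev26} or
on the age \cite{Keller15} of a node.

\end{document}
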